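\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{-Mod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\Sh}{{\mathrm{Sh}}}
\newcommand{\C}{{\mathscr{C}}}
\newcommand{\Y}{{\mathscr{Y}}}
\newcommand{\Z}{{\mathscr{Z}}}
\newcommand{\bfa}{{\mathbf{a}}}
\newcommand{\bfx}{{\mathbf{x}}}
\newcommand{\bfy}{{\mathbf{y}}}
\newcommand{\bfo}{{\mathbf{1}}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\title[Homological bounds for $\mathbb{N}^{\infty}$-type categories]{A short proof of the homological bounds for $\mathbb{N}^{\infty}$-type combinatorial categories}
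\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di, Li and Liang proved that the homological degrees of a representation of an $\mathbb{N}^{\infty}$-type combinatorial category are bounded by its presentation degree, and that representations presented in finite degrees form an abelian category, as do finitely presented ones over a field when the automorphism groups are finite. We give a short direct proof. A representation is presented in degrees at most $n$ exactly when it inverts the morphisms into each object from its truncation at $n$, and this property passes to kernels and cokernels. The same method gives their bound for the Young lattice. We also include a brief proof of their classification of atomic sheaves on the orbit category of $\mathbb{Z}$.
\end{abstract}

\maketitle

\section{Introduction}

Prime factorization identifies the positive integers, ordered by divisibility, with the poset $\mathbb{N}^{\infty}$ of finitely supported sequences $\bfx = (x_1, x_2, \ldots)$ of natural numbers, ordered entrywise. The weakly decreasing sequences form the Young lattice $\Y$. Representations of $\mathbb{N}^{\infty}$ are multigraded modules over a polynomial ring in countably many variables. They are not Noetherian in general, so one needs other finiteness conditions to obtain abelian categories.

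Di, Li and Liang \cite{DLL} found such conditions for the \textit{combinatorial categories of type $\mathbb{N}^{\infty}$}. These categories have $\mathbb{N}^{\infty}$ as their underlying poset, and each nonempty morphism set is a torsor under the automorphism group of the source; see Definition \ref{def type}. Among them are:
\begin{enumerate}
\item the category of finite cyclic groups with injective homomorphisms;
\item the opposite of the category of finite cyclic groups with surjective homomorphisms;
\item the opposite of the category $\Z$ of finite transitive $\mathbb{Z}$-sets.
\end{enumerate}

Our purpose is to give a simpler proof of their main result \cite[Theorem 4.3]{DLL}, which consists of the next two theorems. All four theorems below are due to these authors and keep the numbers they have in \cite{DLL}. The first is stated there for fields.

\begin{theorem} \label{main 1}
Suppose that $\C$ is a combinatorial category of type $\mathbb{N}^{\infty}$ with finite automorphism groups, and that $k$ is a commutative Noetherian ring. Then the finitely presented $\C$-modules over $k$ form an abelian subcategory of $\C \Mod$.
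\end{theorem}

The second theorem concerns the \textit{homological degrees} $\hd_s(V)$, which measure the objects at which the $s$-th homology of a $\C$-module $V$ is nonzero. One says that $V$ is \textit{presented in finite degrees} when $\hd_0(V)$ and $\hd_1(V)$ are finite.

\begin{theorem} \label{main 2}
Suppose that $\C$ is a combinatorial category of type $\mathbb{N}^{\infty}$ and that $k$ is a commutative ring. With respect to the sup norm $\| \bfx \| = \max_i x_i$, every $\C$-module $V$ satisfies
\[
\hd_s(V) \leqslant \max \{ \hd_0(V), \, \hd_1(V) \} \qquad \text{for all } s \geqslant 0,
\]
and the $\C$-modules presented in finite degrees form an abelian subcategory of $\C \Mod$.
\end{theorem}

The proof in \cite{DLL} treats torsion free $\mathbb{N}^{\infty}$-modules first, and then arbitrary $\mathbb{N}^{\infty}$-modules. It passes to $\C$ by studying how restriction along $\mathbb{N}^{\infty} \to \C$ affects projectives, generation degrees and presentation degrees, and ends with a further induction. Theorem \ref{main 1} is obtained from a separate computation of syzygies and a coherence criterion.

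We replace these steps by one observation, made in $\C$ itself. Let $\fl{\bfy}$ be the sequence with entries $\min\{y_i, n\}$. If $\| \bfx \| \leqslant n$, then any morphism $\fl{\bfy} \to \bfy$ induces a bijection
\[
\C(\bfx, \fl{\bfy}) \longrightarrow \C(\bfx, \bfy),
\]
because an equivariant map of torsors is bijective. So a module presented in degrees at most $n$ inverts these morphisms. Conversely, a module inverting them is generated in degrees at most $n$. Since inverting a morphism is inherited by kernels and cokernels, Theorem \ref{main 2} follows. Truncation at a finitely supported sequence gives Theorem \ref{main 1}, and truncation at $(\fl{n/i})_{i \geqslant 1}$ gives the next result.

\begin{theorem} \label{main 3}
Equip $\Y$ with the sum norm $\| \bfx \| = \sum_i x_i$. Over any commutative ring $k$, the $\Y$-modules presented in finite degrees form an abelian subcategory of $\Y \Mod$. If $k$ is a field, $V$ is a $\Y$-module, $s \geqslant 2$ and $n = \hd_{s-1}(V) > 0$, then
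\[
\hd_s(V) \leqslant n(\ln n + 1).
\]
\end{theorem}

For posets, this use of truncation is known, and we claim no credit for it. It goes back to the positively $\bfa$-determined modules of Miller \cite[Definition 2.1]{Mi}. Hyry and Klemetti \cite{HK1, HK2} extended the notion to $S$-determined modules over posets. They showed that a module presented on $S$ is $S$-determined, and characterized finite presentation in these terms; our proof of Theorem \ref{main 1} follows their pattern. Related constructions appear in the work of Chach\'olski, Jin and Tombari \cite{CJT}, and in that of Aoki and Tada \cite{AT}, who use the exactness of induction from an interior system of a poset. Krause and Stoye \cite{KS} characterize the posets whose finitely presented representations over a field form an abelian category. What we add is that the torsor condition lets the argument run directly in $\C$, for arbitrary groups and coefficients, so that no comparison with the underlying poset is needed. No result of these papers or of \cite{DLL} is used in our proofs.

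The remaining theorem in the introduction of \cite{DLL} is independent of the other three. We prove it by specializing the classical correspondence between atomic sheaves and continuous group actions \cite[Section III.9]{MM}, which avoids the classification of injective objects carried out in \cite{DLL}.

\begin{theorem} \label{main 4}
Suppose that $k$ is an algebraically closed field of characteristic $0$, and give $\Z$ the atomic topology $J_{at}$. Then the category $\Sh(\Z, \, J_{at}, \, \underline{k})$ of sheaves of $k$-modules is semisimple, and its irreducible objects correspond bijectively, up to isomorphism, to the primitive roots of unity of all orders in $k$.
\end{theorem}

The paper is arranged as follows. Section 2 fixes definitions and recalls Nakayama's lemma. Section 3 contains the main argument and proves Theorems \ref{main 1} and \ref{main 2}. Theorems \ref{main 3} and \ref{main 4} are proved in Sections 4 and 5.

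\section{Preliminaries}

In this section we recall the categories and invariants considered in \cite{DLL}.

\subsection{Categories of type $\mathbb{N}^{\infty}$}

Let $\C$ be a small skeletal EI category, so that each $G_{\bfx} = \C(\bfx, \bfx)$ is a group. Its objects are partially ordered by writing $\bfx \leqslant \bfy$ when $\C(\bfx, \bfy) \neq \emptyset$.

\begin{definition} \label{def type}
The category $\C$ is a \textit{combinatorial category of type $\mathbb{N}^{\infty}$} if:
\begin{enumerate}
\item some functor $\mathbb{N}^{\infty} \to \C$ identifies $\mathbb{N}^{\infty}$ with the poset $\Ob(\C)$;
\item for $\bfx \leqslant \bfy$, the right action of $G_{\bfx}$ on $\C(\bfx, \bfy)$ is free and transitive;
\item for $\bfx \leqslant \bfy$, the left action of $G_{\bfy}$ on $\C(\bfx, \bfy)$ is transitive.
\end{enumerate}
\end{definition}

The arguments need less than this. From here through Proposition \ref{key} we assume only that $\C$ satisfies (2) and that each object has finitely many objects below it. The Young lattice is then covered as well.

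\subsection{Modules and homological degrees}

Fix a commutative ring $k$. A \textit{$\C$-module} is a functor $V: \C \to k \Mod$. We write $V_{\bfx}$ and $V_f$ for its values on objects and morphisms, and $\supp(V)$ for the set of objects $\bfx$ with $V_{\bfx} \neq 0$. A full subcategory of $\C \Mod$ which contains $0$ and is closed under kernels, cokernels and extensions is an abelian subcategory; these are the closure properties we shall verify.

By Yoneda's lemma, the modules $P(\bfx) = k\C(\bfx, -)$ are projective generators of $\C \Mod$. A direct sum of such modules is called \textit{free}, and it is called \textit{$S$-free} if all the objects $\bfx$ involved lie in a given set $S$. Thus $V$ is a quotient of an $S$-free module precisely when it is generated by the $V_{\bfx}$ with $\bfx \in S$. We then say that $V$ is \textit{generated on $S$}. A module is \textit{finitely presented} if it is the cokernel of a map between finite direct sums of modules $P(\bfx)$.

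The right exact functor $H_0$ is given by
\[
H_0(V)_{\bfy} = V_{\bfy} \Big/ \sum_{\bfx < \bfy} \ \sum_{f \in \C(\bfx, \bfy)} V_f(V_{\bfx}),
\]
and $H_s$ denotes its $s$-th left derived functor. In the notation of \cite{DLL}, $H_s(V) = \Tor_s^{k\C}(k\C/\mathfrak{I}, V)$, where $\mathfrak{I}$ is spanned by the non-invertible morphisms. Note that $H_0(P(\bfx))$ equals $kG_{\bfx}$ at $\bfx$ and vanishes elsewhere. Once a norm on the objects is chosen, one puts
\[
\hd_s(V) = \sup \{ \| \bfx \| \mid \bfx \in \supp(H_s(V)) \},
\]
with $\sup \emptyset = -1$.

The following form of Nakayama's lemma is standard.

\begin{lemma} \label{nakayama}
A $\C$-module $V$ is generated on a set $S$ if and only if $\supp(H_0(V)) \subseteq S$. In particular, $H_0(V) = 0$ implies $V = 0$.
\end{lemma}

\begin{proof}
One direction follows from the right exactness of $H_0$. For the other, let $U \subseteq V$ be the submodule generated by the values on $S$. If $U \neq V$, choose $\bfy$ minimal with $U_{\bfy} \neq V_{\bfy}$. Then $\bfy \notin S$, so $H_0(V)_{\bfy} = 0$. Hence $V_{\bfy}$ is spanned by images of the modules $V_{\bfx} = U_{\bfx}$ with $\bfx < \bfy$, a contradiction.
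\end{proof}

\begin{remark}
Definition 2.1 of \cite{DLL} asks for a functor $\mathbb{N}^{\infty} \to \C$ that is bijective on objects, and the two posets are identified in the sentence following it. We have put this identification into the definition because both theorems need it. Indeed, let $k$ be a field, let $\bfo_i$ be the $i$-th unit sequence, and put $\bfy^j = \bfo_2 + 2 \cdot \bfo_j$ for $j \geqslant 3$. Enlarge the order of $\mathbb{N}^{\infty}$ by placing $\bfo_1$ below every sequence that lies above some $\bfy^j$. Each $\bfy^j$ becomes a minimal upper bound of $\bfo_1$ and $\bfo_2$. So the kernel of the sum map $P(\bfo_1) \oplus P(\bfo_2) \to P(\mathbf{0})$ is not finitely generated, and its cokernel has $\hd_0 = 0$, $\hd_1 = 1$ and $\hd_2 \geqslant 2$ for the sup norm.
\end{remark}

\section{Determined modules and homological degrees}

Throughout this section $k$ is a commutative ring. We first describe the modules whose homology is supported in a suitable set of objects, and then deduce the two main theorems.

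\subsection{Determined modules}

The terminology is borrowed from the poset case \cite{AT, HK1}.

\begin{definition}
A set $S \subseteq \Ob(\C)$ is an \textit{interior system} if, for each object $\bfy$, the set $\{ \bfx \in S \mid \bfx \leqslant \bfy \}$ has a greatest element $\fl{\bfy}$. A $\C$-module $V$ is then called \textit{$S$-determined} if $V_f$ is bijective for every $\bfy$ and every morphism $f: \fl{\bfy} \to \bfy$.
\end{definition}

\begin{example} \label{boxes}
Let $\C$ be of type $\mathbb{N}^{\infty}$, and let $\bfa$ be any sequence of natural numbers, possibly with infinite support. Then
\[
S(\bfa) = \{ \bfx \in \Ob(\C) \mid x_i \leqslant a_i \text{ for all } i \}
\]
is an interior system, and $\fl{\bfy}$ has entries $\min\{y_i, a_i\}$. The same holds for $\C = \Y$ if $\bfa$ is weakly decreasing.
\end{example}

\begin{lemma} \label{determined}
For an interior system $S$, one has:
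\begin{enumerate}
\item every $S$-free module is $S$-determined;
\item every $S$-determined module is generated on $S$;
\item the $S$-determined modules are closed under kernels, cokernels and extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat $P(\bfx)$ with $\bfx \in S$. Given $f: \fl{\bfy} \to \bfy$, consider the $G_{\bfx}$-equivariant map
\[
f \circ - : \C(\bfx, \fl{\bfy}) \longrightarrow \C(\bfx, \bfy).
\]
If $\bfx \nleqslant \bfy$, both sets are empty. If $\bfx \leqslant \bfy$, then $\bfx \leqslant \fl{\bfy}$, so $G_{\bfx}$ acts freely and transitively on both sets. In either case the map is bijective.

(2) Each $V_{\bfy}$ is the image of $V_{\fl{\bfy}}$, and $\fl{\bfy} \in S$.

(3) Exact sequences of $\C$-modules are exact at each object, so this follows from the five lemma.
\end{proof}

\begin{proposition} \label{key}
For an interior system $S$ and a $\C$-module $V$, the following are equivalent:
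\begin{enumerate}
\item $H_0(V)$ and $H_1(V)$ are supported in $S$;
\item $V$ is $S$-determined;
\item $H_s(V)$ is supported in $S$ for every $s \geqslant 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1) \Rightarrow (2)$. By Lemma \ref{nakayama} there is an exact sequence $0 \to W \to F \to V \to 0$ with $F$ an $S$-free module. The exact sequence $H_1(V) \to H_0(W) \to H_0(F)$ and the same lemma show that $W$ is generated on $S$. So $V$ is the cokernel of a map of $S$-free modules, and it is $S$-determined by Lemma \ref{determined}.

$(2) \Rightarrow (3)$. By Lemma \ref{determined}, an $S$-determined module is a quotient of an $S$-free module, and the kernel is again $S$-determined. Hence $V$ has a resolution $F^{\bullet}$ by $S$-free modules. The complex $H_0(F^{\bullet})$ computes all $H_s(V)$ and is supported in $S$.

$(3) \Rightarrow (1)$ is trivial.
\end{proof}

\subsection{Proofs of the main theorems}

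In this subsection $\C$ is of type $\mathbb{N}^{\infty}$.

\begin{proof}[Proof of Theorem \ref{main 2}]
For $n \in \mathbb{N}$, the objects of sup norm at most $n$ form the interior system $S_n = S(n, n, \ldots)$. By Proposition \ref{key},
\[
\max \{ \hd_0(V), \hd_1(V) \} \leqslant n \iff V \text{ is $S_n$-determined} \iff \hd_s(V) \leqslant n \text{ for all } s.
\]
This proves the inequality when its right side lies in $\mathbb{N}$. If that side is $-1$ then $V = 0$, and if it is infinite there is nothing to prove. Any two modules presented in finite degrees are $S_n$-determined for a common $n$. By Lemma \ref{determined}(3), so are their extensions and the kernels and cokernels of maps between them. These modules are therefore presented in finite degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
For $\bfa \in \mathbb{N}^{\infty}$, let $\mathcal{A}_{\bfa}$ be the class of $S(\bfa)$-determined modules whose values are finitely generated over $k$. It is closed under kernels, cokernels and extensions, by Lemma \ref{determined}(3) and because $k$ is Noetherian. It contains $P(\bfx)$ for $\bfx \leqslant \bfa$, since each $\C(\bfx, \bfy)$ has at most $|G_{\bfx}|$ elements. Hence any two finitely presented modules lie in a common $\mathcal{A}_{\bfa}$.

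It remains to see that each $V \in \mathcal{A}_{\bfa}$ is finitely presented. As $V$ is generated on the finite set $S(\bfa)$, it is a quotient of a finite direct sum of modules $P(\bfx)$ with $\bfx \leqslant \bfa$. The kernel lies in $\mathcal{A}_{\bfa}$, so it is such a quotient too.
\end{proof}

\begin{remark}
Every subset of $\mathbb{N}^{\infty}$ that contains $\mathbf{0}$ and is closed under joins of pairs is an interior system. So Proposition \ref{key} gives a sharper statement than Theorem \ref{main 2}: each object in $\supp(H_s(V))$ is a join of finitely many objects of $\supp(H_0(V)) \cup \supp(H_1(V))$.
\end{remark}

\section{Homological degrees over the Young lattice}

In this section $\C = \Y$, and degrees refer to the sum norm. For $n \geqslant 1$, let $T_n$ be the interior system $S(\bfa)$ with $a_i = \fl{n/i}$, the integer part of $n/i$. The estimate below also appears in \cite[Section 5]{DLL}.

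\begin{lemma} \label{young box}
For $\bfx \in \Y$ one has
\[
\| \bfx \| \leqslant n \ \Longrightarrow \ \bfx \in T_n \ \Longrightarrow \ \| \bfx \| \leqslant n(\ln n + 1).
\]
\end{lemma}

\begin{proof}
The first implication holds because $i x_i \leqslant x_1 + \cdots + x_i \leqslant \| \bfx \|$. The second holds because $\sum_{i=1}^n n/i \leqslant n(\ln n + 1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
By Lemma \ref{young box} and Proposition \ref{key}, a module is presented in finite degrees if and only if it is $T_n$-determined for all large $n$. So the first assertion follows from Lemma \ref{determined}(3).

Now let $k$ be a field; we may assume that $n = \hd_{s-1}(V)$ is finite. For any $\Y$-module $U$, lifting bases of the spaces $H_0(U)_{\bfx}$ gives a map $F \to U$ from a free module which is bijective on $H_0$. It is surjective by Lemma \ref{nakayama}, and the inclusion of its kernel into $F$ is zero on $H_0$. Iterating, we get a free resolution $(F^{\bullet}, d)$ of $V$ such that $H_0(F^{\bullet})$ has zero differential. Thus $H_0(F^{s-1}) \cong H_{s-1}(V)$, so $F^{s-1}$ is $T_n$-free. Moreover,
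\[
H_s(V) \cong H_0(F^s) \cong H_0(K), \qquad \text{where } K = \ker(d: F^{s-1} \to F^{s-2}).
\]

Let $v \in K_{\bfy}$, and let $f: \fl{\bfy} \to \bfy$ be the morphism attached to $T_n$. By Lemma \ref{determined}(1), $v = F^{s-1}_f(u)$ for some $u$. Then $F^{s-2}_f(du) = dv = 0$. All structure maps of a free $\Y$-module are injective, so $du = 0$, that is, $u \in K_{\fl{\bfy}}$. Hence $K$ is generated on $T_n$, and Lemmas \ref{nakayama} and \ref{young box} give the bound.
\end{proof}

\section{Sheaves over the orbit category of $\mathbb{Z}$}

In this section $k$ is an algebraically closed field of characteristic $0$. The objects of $\Z$ are the $\mathbb{Z}$-sets $\mathbb{Z}/n\mathbb{Z}$ with $n \geqslant 1$. Morphisms $\mathbb{Z}/m\mathbb{Z} \to \mathbb{Z}/n\mathbb{Z}$ exist when $n \mid m$, and each is the projection followed by a power of the translation $\tau: a \mapsto a + 1$. Letting $t$ act through $\tau$, we see that a presheaf of $k$-modules is a direct system of $k[t]$-modules $V_n$, indexed by divisibility, with $(t^n - 1)V_n = 0$. For a $k[t]$-module $M$, let $M[n]$ be the kernel of $t^n - 1$ on $M$.

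We use the standard form of the atomic sheaf condition \cite[Section III.4, Lemma 2]{MM}. A presheaf $V$ is a sheaf if and only if, for each morphism $f: D \to C$, the map $V_f: V(C) \to V(D)$ is a bijection onto the set of $v$ such that $V_g(v) = V_h(v)$ for all $g, h: E \to D$ with $fg = fh$.

\begin{lemma} \label{sheaf}
A presheaf $V$ is a sheaf if and only if $V_n \to V_m[n]$ is bijective whenever $n \mid m$.
\end{lemma}

\begin{proof}
Since translations are invertible, we need only test the projections $f: \mathbb{Z}/m\mathbb{Z} \to \mathbb{Z}/n\mathbb{Z}$. For these, $fg = fh$ means that $h = \tau^{nj} g$ for some $j \geqslant 0$. So the condition on $v \in V_m$ holds if $t^n v = v$. The converse follows by taking $g = \mathrm{id}$ and $h = \tau^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 4}]
Let $\mathcal{M}$ be the category of $k[t]$-modules $M$ with $M = \bigcup_n M[n]$. By Lemma \ref{sheaf}, each $M \in \mathcal{M}$ gives a sheaf $(M[n])_n$, whose direct limit is $M$. Conversely, if $V$ is a sheaf and $M = \varinjlim V_m$, then $M \in \mathcal{M}$, and exactness of direct limits gives
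\[
M[n] \cong \varinjlim_{n \mid m} V_m[n] \cong V_n.
\]
These identifications are natural, so $\Sh(\Z, \, J_{at}, \, \underline{k}) \simeq \mathcal{M}$.

Each polynomial $t^n - 1$ splits over $k$ with distinct roots. Hence every $M \in \mathcal{M}$ is the direct sum of the eigenspaces $\ker(t - \xi)$, where $\xi$ runs through the roots of unity. So $\mathcal{M}$ is semisimple, and its irreducible objects are the pairwise non-isomorphic modules $k[t]/(t - \xi)$. Each $\xi$ is a primitive root of exactly one order, which gives the stated correspondence.
\end{proof}

\end{document}
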